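\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\OO}{\mathcal O}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\EE}{\mathcal E}
\newcommand{\PP}{\mathcal P}
\newcommand{\Proj}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\LL}{\mathbb L}
\newcommand{\La}{\Lambda}
\newcommand{\Th}{\Theta}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\ra}{\rightarrow}
\numberwithin{equation}{subsection}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Pf}{\noindent{\it Proof}}
\newcommand{\ed}{\qed\vspace{3mm}}

\title[The converse of the matrix trisecant identity]
{Triple Massey products on curves and the converse of the matrix trisecant identity}
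\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass{Primary 14H42; Secondary 14H70, 14K05}

\begin{document}
\begin{abstract}
The matrix trisecant identity for four fixed points is a system of difference
equations that makes sense on any abelian variety. We prove that, unless the points
satisfy an explicit resonance condition, all its rational solutions are triple
Massey products of sheaves on curves. This is an equivalence of categories,
valid in every rank and characteristic with no assumption on the poles.
The condition is sharp: every resonant configuration carries a solution that does
not come from such a sheaf.
\end{abstract}

\maketitle

The Cauchy-Szeg\"o kernels of a vector bundle $V$ on a curve satisfy a matrix
version of Fay's trisecant identity (see \cite{F}, \cite{F2}, \cite{BV}).
Polishchuk \cite{P} interpreted these kernels as triple Massey products
$m_3(V,x,y)$ and derived the identity, in any characteristic, from the
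$A_\infty$-constraint. If we fix four points and twist $V$ by a variable line
bundle, the identity becomes a system of difference equations on the Jacobian.
The same system can be written on any abelian variety $A$ with marked points
$u_1,\ldots,u_4$. Over $\C$ a typical instance asks for invertible meromorphic
$r\times r$ matrices $F_{ij}(z)$ on $\C^g$, with constant multipliers
$F_{ij}(z+\lambda)=\rho_j(\lambda)F_{ij}(z)\rho_i(\lambda)^{-1}$ along the periods,
such that for distinct $i,j,l,s$
\begin{align*}
F_{ij}(z+u_s-u_l)&=F_{ij}(z)-F_{sj}(z)F_{sl}(z)^{-1}F_{il}(z),\\
F_{lj}(z+u_i-u_l)&=F_{ij}(z)F_{il}(z)^{-1}.
\end{align*}

In this paper we show that these equations characterize the Massey products.
Call the points {\it resonant} if, after renumbering, their images in some nonzero
quotient of $A$ are $c+\alpha U,\ c,\ c,\ c-\beta U$ with integers $\alpha,\beta\ge0$.
This does not happen, for example, if each $u_i-u_j$ generates a dense subgroup.
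For non-resonant points we prove that every solution consists of the Massey products
of a unique sheaf on a curve, which may be singular and non-reduced
(Theorem \ref{main}). Thus one instance of the identity produces the curve and
the sheaf. One would like to drop the hypothesis on the points, but this is
impossible: the conclusion fails for {\it every} resonant configuration
(Theorem \ref{sharp}). As applications we determine which divisor classes occur
as theta divisors of matrix solutions, and we solve the scalar identity
for rational sections of an arbitrary line bundle.

The converse theorems known to us in dimension greater than one concern scalar
holomorphic solutions. For a complex indecomposable principal polarization, the
criteria of Gunning \cite{G} and Welters \cite{W} use a family of trisecants,
Debarre \cite{De} uses one trisecant and a density hypothesis, and Krichever \cite{K}
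uses one trisecant and nothing else. We do not recover these results for resonant
points; our counterexamples have rank at least two. The closest work is that of
Krichever and Shiota \cite{KS}, who allow any line bundle on a complex abelian
variety. Their theorem on the discrete equation assumes a reduced irreducible
divisor, a dense step, and periodicity of large prime period in a second variable.
They require only one flow to be a translation, so neither result contains the other.
Matrix solutions on elliptic curves were studied in \cite{KZ}, and through the
Fourier-Mukai transform in \cite{BN} and \cite{Pe}. The use of this transform for
Baker-Akhiezer modules goes back to \cite{Na} and \cite{R}.
The main new step here is Section \ref{polesec}, which shows that the equations
control the poles of their solutions. It replaces the pole cancellation for wave
functions in \cite{K} and \cite{KS}.

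\section{The trisecant identity on an abelian variety}

In this section we set up the equations and construct the solutions that come
from curves.

\subsection{Definition}

Let $A\ne0$ be an abelian variety over an algebraically closed field $k$. We write
$K=k(A)$ and denote by $t_a$ the translation by $a$. Fix points $u_1,\ldots,u_N\in A$,
where $N\ge4$. We order $\Z^N$ componentwise, with basis $e_i$, and put
$$\deg D=\sum D_i,\qquad u(D)=\sum D_iu_i,$$
$$\La=\{v:\deg v=0\},\qquad \La_i=\{v\in\La:v_i=0\}.$$
The letters $b$ and $w$ always denote elements of $\Z^N$ of degrees $1$ and $2$.

A {\it Fay system} of rank $r$ consists of $r$-dimensional $K$-spaces $G_i^n$
($1\le i\le N$, $n\in\Z$) and isomorphisms
$m_{ij}(D):G_i^{D_i+1}\ra G_j^{D_j}$ ($D\in\La$, $i\ne j$), such that for distinct
$i,j,l,s$
\begin{align}
m_{ij}(D+e_s-e_l)&=m_{ij}(D)-m_{sj}(D)m_{sl}(D)^{-1}m_{il}(D),\label{fay1}\\
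m_{lj}(D+e_i-e_l)&=m_{ij}(D)m_{il}(D)^{-1}.\label{fay2}
\end{align}
These are the case $n=1$ of Theorem 3.4 of \cite{P} and Corollary 3.3 of \cite{P}.

A {\it solution on $A$} is a Fay system with an action of $\La$ by
$t_{u(v)}^*$-semilinear maps $T_v:G_i^n\ra G_i^{n+v_i}$ satisfying
$T_vm_{ij}(D)=m_{ij}(D+v)T_v$. We require the multipliers to be constant in the
following sense: $G_i^n$ is the generic fiber of a homogeneous (that is,
translation-invariant) vector bundle $\GG_i^n$, and $T_v$ comes from an isomorphism
$t_{u(v)}^*\GG_i^n\simeq\GG_i^{n+v_i}$. Morphisms are collections of $K$-linear maps
commuting with all $m_{ij}(D)$ and $T_v$. The matrices $F_{ij}$ above define a
solution in which $\GG_i^n$ is the flat bundle of $\rho_i$ and
$m_{ij}(D)=F_{ij}(z+u(D))$.

The points $u_i$ are {\it resonant} if there are a nonzero quotient $A'$ of $A$, a
point $U\in A'$ and integers $\alpha,\beta\ge0$ such that, after renumbering,
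\begin{equation}\label{res}
u_2=\ldots=u_{N-1},\quad u_1=u_2+\alpha U,\quad u_N=u_2-\beta U\quad\text{in }A'.
\end{equation}

\subsection{The linear problem}

A {\it filtered space} of rank $r$ is a $K$-space $M$ that is the union of subspaces
$M_D$, $D\in\Z^N$, with
$$\dim M_D=r\max(\deg D,0),\qquad M_D\cap M_{D'}=M_{\min(D,D')}.$$
Put $F_i^n=\bigcup_{D_i\le n}M_D$ and $G_i^n=F_i^n/F_i^{n-1}$. For $\deg D\ge1$ we
have exact sequences
\begin{equation}\label{ex}
0\ra M_{D-e_i}\ra M_D\xrightarrow{\ \ev_i\ }G_i^{D_i}\ra0.
\end{equation}
In particular each $\ev_i$ is bijective on $M_{D+e_i}$ for $D\in\La$, and we define
$m_{ij}(D)=\ev_j\ev_i^{-1}$ using this space. The next statement is a version of
the multidimensional consistency of the non-abelian Hirota-Miwa system
(see \cite{Ni}, \cite{Do}).

\begin{prop}\label{filt}
This construction is an equivalence between filtered spaces and Fay systems.
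\end{prop}

\Pf . The three maps in (\ref{fay2}) are all computed on $M_{D+e_i}$, so this identity
is clear. For (\ref{fay1}) put $w=D+e_i+e_s$. Given $x\in M_{w-e_s}$, take
$y\in M_{w-e_i}$ with $\ev_ly=\ev_lx$. Then $x-y\in M_{w-e_l}$ and
$\ev_i(x-y)=\ev_ix$. Applying $\ev_j$ to $x-y$ gives (\ref{fay1}).

Conversely, take a Fay system. By (\ref{fay2}) the maps $f_{ij}=m_{ij}(b-e_i)$ satisfy
$f_{lj}f_{il}=f_{ij}$ for distinct $i,j,l$, and hence $f_{ji}=f_{ij}^{-1}$. So the
space
$$X_b=\{x\in\textstyle\bigoplus_iG_i^{b_i}:\ f_{ij}x_i=x_j\text{ for all }i\ne j\}$$
projects isomorphically onto each summand. Embed $X_{w-e_s}$ into
$\bigoplus_iG_i^{w_i}$ by replacing the $s$-th component with zero, and let $X_w$ be
the sum of these $N$ subspaces. Any two of them meet in $0$. We claim that any two
span $X_w$.

Let $i,l,s$ be distinct and $x\in X_{w-e_s}$. Define $y\in X_{w-e_i}$ and
$y'\in X_{w-e_l}$ by $y_l=x_l$ and $y'_i=x_i$. Then (\ref{fay1}) says that
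$x_j=y_j+y'_j$ for all $j\notin\{i,l,s\}$. Now exchange $l$ and $s$ and start from $y'$.
We find that the element $y''\in X_{w-e_i}$ with $y''_s=y'_s$ satisfies
$y'_j=y''_j+x_j$. Such a $j$ exists, so $y''=-y$ and $y_s+y'_s=0$. Thus $x=y+y'$ in
$X_w$, which proves the claim.

Define $M_D$ as the quotient of $\bigoplus_{b\le D}X_b$ by the kernels of the maps
$\bigoplus_sX_{w-e_s}\ra X_w$ for all $w\le D$. Define $\ev_i$ on $X_b$ as the $i$-th
projection if $b_i=D_i$, and as zero otherwise. We prove that (\ref{ex}) is exact by
induction on $d=\deg D$. This is known for $d\le2$, so let $d\ge3$.
The elements $b\le D$ with $b_i=D_i$ are connected by steps from $w-e_j$ to $w-e_l$,
where $w\le D$ and $j,l\ne i$. The spaces $X_{w-e_j}$ and $X_{w-e_l}$ agree modulo
$X_{w-e_i}$. Hence (\ref{ex}) is exact except possibly on the left, and it remains to
show that $\dim M_D\ge rd$.

Let $Y$ be the pushout of $M_{D-e_1}$ and $M_{D-e_2}$ over $M_{D-e_1-e_2}$. It has
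dimension $rd$. If $d=3$, applying $\ev_1,\ev_2,\ev_3$ in turn shows that $Y\ra M_D$
is injective. Let $d\ge4$. By induction each $M_{D-e_s}$, $s\ge3$, is the analogous
pushout, so it maps to $Y$. The maps from $M_{D-e_s}$ and $M_{D-e_{s'}}$ agree on
$M_{D-e_s-e_{s'}}$. Indeed, this holds by construction if $s\le2$ or $s'\le2$.
Otherwise it holds because this space is spanned by $M_{D-e_s-e_{s'}-e_1}$ and
$M_{D-e_s-e_{s'}-e_2}$. Every generator and relation of $M_D$ comes from some
$M_{D-e_s}$, so we obtain a surjection $M_D\ra Y$.

By (\ref{ex}), in $M=\varinjlim M_D$ we have $M_D=\bigcap_iF_i^{D_i}$. So $M$ is a
filtered space inducing the given system. The construction is functorial. If the
system came from a filtered space, then $M$ maps to that space, and this map is an
isomorphism by (\ref{ex}).
\ed

For a solution on $A$ the operators $T_v$ therefore act on $M$, and $T_vM_D=M_{D+v}$.

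\subsection{Massey products of spectral sheaves}\label{specsec}

Let $\PP$ be the normalized Poincar\'e bundle on $A\times\hat A$, and let $\PP_a$ be
its restriction to $\{a\}\times\hat A$. We use the following results of Mukai
(\cite{M}, Sections 2 and 3). The functor $\Psi_0:D^b(\hat A)\ra D^b(A)$ with kernel
$\PP$ is an equivalence, and its inverse sends a sheaf to a complex in degrees $\le0$.
It turns tensoring by $\PP_a$ into $t_a^*$. It identifies sheaves of length $r$ with
homogeneous bundles of rank $r$.

Consider the projective bundle
$$\pi:\Proj=\operatorname{Proj}\Sym(\PP_{u_1}^{-1}\oplus\ldots\oplus\PP_{u_N}^{-1})\ra\hat A.$$
Let $H_i$ be the zero divisor of the tautological map
$x_i:\pi^*\PP_{u_i}^{-1}\ra\OO(1)$, and put $H_D=\sum D_iH_i$. Then
$\OO(H_D)=\OO(\deg D)\otimes\pi^*\PP_{u(D)}$. Set $\Psi=\Psi_0\circ R\pi_*$.

A coherent sheaf $V$ on $\Proj$ is {\it spectral} if
\begin{enumerate}
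\item its support $\Gamma$ has dimension at most $1$;
\item the sets $\Gamma\cap H_i$ are finite and pairwise disjoint;
\item $H^*(V\otimes\pi^*\PP_z)=0$ for general $z\in A$.
\end{enumerate}
By (3), $V$ has no nonzero subsheaf of finite length, so the $x_i$ are injective on it.
The $H_i$ are algebraically equivalent, so all $V|_{H_i}$ have the same length $r$.

Let $V_\eta$ be the twist of $V$ by $\PP$ over the generic point of $A$. For $D\in\La$
the sheaf $V_\eta(H_D)$ is a translate of $V_\eta$, so it has no cohomology. Together
with (2) this shows that the spaces $M_D=H^0(V_\eta(H_D))$ form a filtered space of
rank $r$. By Proposition \ref{filt} we get a solution on $A$, with
$\GG_i^n=\Psi(V(nH_i)|_{H_i})$. The map $m_{ij}(D)$ takes a polar part along $H_i$,
extends it to the unique section of $V_\eta(H_D+H_i)$, and restricts this section
to $H_j$. This is the formula for the triple Massey product in \cite{P}, Section 3.1.
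We call this solution the {\it Massey solution} of $V$.

For example, let $f:C\ra\hat A$ be a morphism from a smooth projective curve, and let
$p_i$ be disjoint nonzero effective divisors with
$\OO(p_i-p_j)\simeq f^*\PP_{u_i-u_j}$. These data lift $f$ to a map $C\ra\Proj$ under
which $H_i$ pulls back to $p_i$. The direct image of a bundle on $C$ without
cohomology is then spectral. When $A$ is the Jacobian of $C$ and the $p_i$ are points,
we get the Massey products of \cite{P}.

The sheaves $\MM_D=R^0\Psi(V(H_D))$ are coherent and torsion-free, with generic fibers
$M_D$, and they are permuted by the $T_v$. Since
$\MM_D/\MM_{D-e_i}\subset\GG_i^{D_i}$, we have
\begin{equation}\label{sat}
\MM_{D'}\cap M_D=\MM_D\quad\text{for }D\le D'.
\end{equation}

\begin{lem}\label{ample}
Assume that $u(\La)$ is dense in $A$.

\noindent (a) Every complete curve in $\Proj$ meets $\bigcup H_i$.

\noindent (b) For a spectral sheaf and $\deg D\gg0$, the sheaf $\MM_D=\Psi(V(H_D))$ is
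a vector bundle, and $\MM_D=\MM_{D-e_j}+\MM_{D-e_l}$ for $j\ne l$.
\end{lem}

\Pf . (a) Let $Y$ be the normalization of a complete integral curve missing all $H_i$.
The pullback of $\PP_{u(v)}$ to $Y$ is trivial for $v\in\La$. By density the
homomorphism $A\ra\Pic^0(Y)$ is zero, so $Y\ra\hat A$ is constant. But the fibers of
$\Proj\setminus\bigcup H_i$ are affine.

(b) By (a) and algebraic equivalence, each $H_i$ is ample on $\Gamma$. So the higher
cohomology of $\Psi(V(H_D))$ vanishes for $D=de_1$ with $d\gg0$, and by translation for
all $D$ of large degree. Then $\MM_D$ is locally free and
$\ev_j:\MM_{D-e_l}\ra\GG_j^{D_j}$ is surjective.
\ed

\section{Poles of solutions}\label{polesec}

In this section we recover the sheaves $\MM_D$ from an arbitrary solution. We first
work at a single valuation.

\subsection{Lattices}

Let $R$ be a discrete valuation ring with fraction field $K$. Take a Fay system, its
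filtered space $M$, and $R$-lattices $L_i^n\subset G_i^n$. Call $b$ {\it regular} if
the $N$ lattices $\ev_i^{-1}(L_i^{b_i})\subset M_b$ coincide, and denote this lattice
by $E_b$. If $w-e_l$, $w-e_j$, $w-e_s$ are distinct and regular, then
\begin{equation}\label{tri}
E_{w-e_l}\subset E_{w-e_j}+E_{w-e_s}.
\end{equation}
Indeed, write $x\in E_{w-e_l}$ as $y+y'$ with $y\in M_{w-e_j}$ and $y'\in M_{w-e_s}$.
Then $\ev_sy=\ev_sx$ and $\ev_jy'=\ev_jx$ lie in the given lattices.

A real linear function $\phi(D)=\sum a_iD_i$ is {\it nondegenerate} if, after
renumbering so that $a_1\ge\ldots\ge a_N$, we have $a_2>a_{N-1}$. This depends only on
$\phi|_\La$ and is preserved by $\phi\mapsto-\phi$. A half-space
$B=\{b:\phi(b)\ge c\}$ is {\it admissible} if $\phi$ is nondegenerate and all points
of $B$ are regular. In this case put $\LL(B)=\sum_{b\in B}E_b\subset M$.

\begin{lem}\label{graded}
For all $i$ and $n$, the image of $\LL(B)\cap F_i^n$ in $G_i^n$ is $L_i^n$.
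\end{lem}

\Pf . Order the $a_j$ as above. Fix $i$, and let $\LL^n$ be the sum of the $E_b$ with
$b\in B$ and $b_i\le n$. Choose $l\in\{1,2\}$ with $l\ne i$. By (\ref{tri}),
$$E_b\subset E_{b+e_l-e_{N-1}}+E_{b+e_l-e_N}\qquad(b\in B).$$
Both steps raise $\phi$ by at least $a_2-a_{N-1}>0$, and neither raises the $i$-th
coordinate. Hence $\LL^n$ is generated by the $E_b$ with $b_i\le n$ and
$\phi(b)\ge c'$, where $c'=c+a_1-a_N$.

Since $\phi$ is nonzero on $\La_i$, there are points with $b_i=n$ and $\phi(b)\ge c'$.
Any two of them are joined by steps $e_j-e_s$ with $j,s\ne i$. If we make the steps
raising $\phi$ first, the path stays in $\{\phi\ge c'\}$. For consecutive points
$w-e_j$ and $w-e_s$ of this path, the point $w-e_i$ lies in $B$ and has $i$-th
coordinate $n-1$. By (\ref{tri}) we conclude that $\LL^n=E_b+\LL^{n-1}$ for a single
$b$ with $b_i=n$.

The map $\ev_i$ kills $\LL^{n-1}$ and sends $E_b$ isomorphically onto $L_i^n$. So
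$\LL^n\cap F_i^{n-1}=\LL^{n-1}$ for all $n$. It follows that $\LL(B)\cap F_i^n=\LL^n$,
and this module has image $L_i^n$.
\ed

A wall of irregular points may separate two admissible half-spaces. The next lemma
shows that they still generate the same module.

\begin{lem}\label{unique}
The module $\LL(B)$ does not depend on the admissible half-space $B$, and it meets
every $M_D$ in a lattice.
\end{lem}

\Pf . Let $B,B'$ be admissible, with functions $\phi,\phi'$, and write $\LL=\LL(B)$,
$\LL'=\LL(B')$. Order the coefficients $a_j$ of $\phi$ as above, and let $N'$ be an
index at which the coefficient of $\phi'$ is smallest. Take $b\in B$, $b'\in B'$ and
any $D^*\ge b,b'$. Put
$$J=\{1,\ldots,N\}\setminus\{N,N'\},\qquad D=D^*+n\sum_{j\in J}e_j,\qquad n\gg0.$$

Go from $b$ to $D$ by unit steps, raising the $N$-th coordinate last. This gives a
flag in $M_D$ starting with $M_b$, whose quotients are spaces $G_i^m$. We claim that
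$\LL\cap M_D$ induces the full lattice $L_i^m$ on each quotient. By Lemma \ref{graded}
it is enough to find, for each step $D'-e_i<D'$, a point of $B$ that is $\le D'$ and
has $i$-th coordinate $D'_i$. If $i\ne N$, take $b+(D'_i-b_i)(e_i-e_N)$. If $i=N$, take
$D'-(\deg D'-1)e_{N-1}$. Here $D-D'$ is bounded independently of $n$, so the value of
$\phi$ at this point is
$$n\sum_{j\in J}(a_j-a_{N-1})+O(1).$$
All terms of the sum are nonnegative. One is positive, because $J$ contains $1$ or $2$.
This proves the claim.

By symmetry there is a second flag in $M_D$, starting with $M_{b'}$, on whose quotients
$\LL'\cap M_D$ induces the full lattices. In particular $\LL\cap M_D$ and
$\LL'\cap M_D$ are lattices in $M_D$. Their relative index is the sum of the relative
indices on the quotients of any flag. By Lemma \ref{graded}, along the first flag
$\LL'$ induces sublattices of those induced by $\LL$. Along the second flag the
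opposite holds. So the total index is zero, and therefore so is each of its terms.
The first term of the first flag gives $\LL'\cap M_b=E_b$. As $b\in B$ was arbitrary,
$\LL\subset\LL'$, and symmetry gives equality. Since $D^*$ can be arbitrarily large,
the second assertion follows as well.
\ed

\subsection{Extension across the poles}

For a prime divisor $Z\subset A$ put $\La_Z=\{v\in\La:Z+u(v)=Z\}$. Let $\Phi_Z$ be the
space of real linear functions on $\La$ that vanish on $\La_Z$.

\begin{lem}\label{nonres}
If the points $u_i$ are not resonant, then every $u(\La_i)$ is dense in $A$, and every
$\Phi_Z$ is nonzero and has a basis of nondegenerate functions.
\end{lem}

\Pf . In the quotient of $A$ by the closure of $u(\La_1)$, the relations (\ref{res})
hold with $\alpha=1$ and $\beta=0$. So this quotient is zero, and the same applies to
each $\La_i$.

Nondegeneracy is an open condition, so it suffices to find one nondegenerate element
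of $\Phi_Z$. Up to renumbering, a degenerate function on $\La$ is
$\alpha D_1-\beta D_N$ with real $\alpha,\beta\ge0$. If all elements of $\Phi_Z$ are
degenerate, then $\Phi_Z$ lies in a plane spanned by two coordinate functions $D_i,D_j$.
Since $N\ge4$, the function $D_i+D_j$ is nondegenerate, so $\dim\Phi_Z\le1$.
Divide $A$ by the reduced stabilizer of $Z$, and then by the torsion subgroup of the
image of $\La$. We get a nonzero quotient to which $\La$ maps by $v\mapsto\phi(v)U$,
with $\phi\in\Phi_Z$ integral. As $\phi$ is degenerate, this is a resonance.
\ed

\begin{prop}\label{extend}
Assume that the points $u_i$ are not resonant, and let $M$ be the filtered space of a
solution on $A$. Then there are coherent subsheaves $\MM_D$ of the constant sheaves
$M_D$, with generic fibers $M_D$, which increase with $D$ and are permuted by the $T_v$,
such that for $\deg D\gg0$ and all $i$ the sequence
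\begin{equation}\label{exsheaf}
0\ra\MM_{D-e_i}\ra\MM_D\ra\GG_i^{D_i}\ra0
\end{equation}
is exact.
\end{prop}

\Pf . For a prime divisor $Z$ take $R=\OO_{A,Z}$, and let $L_i^n$ be the stalk of
$\GG_i^n$. The map $m_{ij}(D)$ is an isomorphism at $Z$ if and only if $m_{ij}(0)$ is
an isomorphism at $Z+u(D)$. So the irregular points for $Z$ form finitely many cosets
of $\La_Z$. Moreover, the divisors having an irregular point form finitely many
$\La$-orbits.

Let $\phi$ run over a basis of $\Phi_Z$ as in Lemma \ref{nonres}, extended to $\Z^N$.
For large $c$ the half-spaces $\{\pm\phi\ge c\}$ are admissible, and they cover all
$b$ outside finitely many cosets of $\La_Z$. Lemma \ref{unique} provides a canonical
module $\LL_Z\subset M$. Being canonical, these modules satisfy
$T_v\LL_{Z+u(v)}=\LL_Z$.

We claim that a given $b$ lies in an admissible half-space for all but finitely many
$Z$. Only the finitely many orbits above need to be checked. For $Z=Z_0+u(v)$ the
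condition says that $b+v$ lies in an admissible half-space for $Z_0$. This fails only
for $v$ in finitely many cosets of $\La_{Z_0}$, that is, for finitely many $Z$. Since
the spaces $M_b$ span $M$, it follows that every element of $M$ lies in $\LL_Z$ for
all but finitely many $Z$.

Define the sections of $\MM_D$ over a nonempty open set to be the elements of $M_D$
that lie in $\LL_Z$ for all $Z$ meeting this set. This is a quasi-coherent sheaf with
generic fiber $M_D$. By Lemma \ref{graded} and the normality of $A$, the map $\ev_i$
sends $\MM_D$ into $\GG_i^{D_i}$, and its kernel is $\MM_{D-e_i}$. By induction on the
degree, $\MM_D$ is coherent.

Fix $i$ and $n$. The images in $\GG_i^n$ of the $\MM_D$ with $D_i=n$ increase with $D$.
They stabilize to a subsheaf of full rank preserved by $\La_i$. The support of the
quotient is a proper closed subset invariant under the dense group $u(\La_i)$, so it
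is empty. Thus (\ref{exsheaf}) is exact for one $D$. By translation and monotonicity
it is exact for all $D$ of at least that degree.
\ed

\section{The spectral curve}

Throughout this section the points $u_i$ are assumed to be non-resonant.

\subsection{Classification of solutions}

\begin{thm}\label{main}
The functor sending a spectral sheaf to its Massey solution is an equivalence between
the category of spectral sheaves on $\Proj$ and the category of solutions on $A$.
\end{thm}

\Pf . Take a solution of rank $r$ and the sheaves $\MM_D$ of Proposition \ref{extend}.
Let $W_D^q$, $q\le0$, be the cohomology sheaves of $\Psi_0^{-1}(\MM_D)$. The maps $T_v$
give compatible isomorphisms $W^q_D\otimes\PP_{u(v)}\simeq W^q_{D+v}$. Hence
$W^q_d=W^q_D\otimes\PP_{u(D)}^{-1}$ depends only on $d=\deg D$. The inclusions
$\MM_{D-e_i}\subset\MM_D$ induce commuting maps
$$x_i:\PP_{u_i}^{-1}\otimes W^q_{d-1}\ra W^q_d.$$
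So $\bigoplus_dW^q_d$ is a graded module over $\Sym(\bigoplus\PP_{u_i}^{-1})$.

Apply $\Psi_0^{-1}$ to (\ref{exsheaf}). The last term becomes a sheaf of length $r$ in
degree $0$. Thus for $d\gg0$ the map $x_i$ is bijective if $q<0$, and is injective with
cokernel of length $r$ if $q=0$. Also $\MM_{D-e_j}$ surjects onto $\GG_i^{D_i}$ for
$j\ne i$, so the images of $x_i$ and $x_j$ span $W^0_d$. In large degrees our modules
are therefore finitely generated. They define coherent sheaves $V^q$ on $\Proj$ with
$R\pi_*V^q(H_D)=W^q_D$ for $\deg D\gg0$.

For $q<0$ the support of $V^q$ misses all $H_i$, so it is finite by
Lemma \ref{ample}(a). On $V=V^0$ the $x_i$ are injective, $V|_{H_i}$ has length $r$,
and $V|_{H_i\cap H_j}=0$. A projective variety of dimension at least $2$ contains a
complete curve avoiding any given finite set. So Lemma \ref{ample}(a) also shows that
the support of $V$ has dimension at most $1$.

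For $\deg D\gg0$ consider the spectral sequence
$$E_2^{pq}=R^p\Psi_0(W_D^q)\Rightarrow\mathcal H^{p+q}(\MM_D).$$
Only $p=0,1$ occur, so it degenerates. Hence $R^0\Psi_0(W^q_D)=0$ for $q<0$. These
$W^q_D$ have finite length, so they vanish. We obtain isomorphisms
$\MM_D\simeq\Psi(V(H_D))$, compatible with the inclusions and with the $T_v$.

At the generic point this gives $M_D=H^0(V_\eta(H_D))$ and $H^1(V_\eta(H_D))=0$ for
$\deg D\gg0$. For any $D$ and $n\ge0$ we have $M_D=M_{D+ne_1}\cap M_{D+ne_2}$. The same
relation holds for the spaces $H^0(V_\eta(H_D))$, since $H_1$ and $H_2$ are disjoint on
the support of $V$. So the first equality holds for all $D$. In particular
$H^0(V_\eta)=0$. Also $\chi(V_\eta)=\dim M_D-r\deg D=0$, as we see by taking $D$ of
large degree. Thus $V$ is spectral, and the given solution is its Massey solution.

The functor is faithful because $V_\eta(H_D)$ is globally generated for $\deg D\gg0$.
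To see that it is full, let $f:M\ra M'$ be a morphism between the Massey solutions of
$V$ and $V'$. We now use the sheaves $\MM_D$, $\MM'_D$ of Section \ref{specsec}.
Fix a large $d$, a prime divisor $Z$ and a nondegenerate $\phi\in\Phi_Z$, with
coefficients in decreasing order. By equivariance, the $D$ of degree $d$ for which
$f:\MM_D\dashrightarrow\MM'_D$ has a pole along $Z$ form finitely many cosets of
$\La_Z$. So there is no pole if $\phi(D)\gg0$. By Lemma \ref{ample}(b),
$$\MM_D\subset\MM_{D+e_1-e_{N-1}}+\MM_{D+e_1-e_N},$$
and both steps raise $\phi$. Iterating, we find for any $D$ of degree $d$ that
$f(\MM_{D,Z})\subset\MM'_{D',Z}$ for some $D'\ge D$. By (\ref{sat}), $f$ has no pole
along $Z$. Thus $f$ is regular on $\MM_D$ for all $D$ of large degree. Applying
$\Psi_0^{-1}$ we get a map of graded modules, and hence a map $V\ra V'$ inducing $f$.
\ed

\subsection{Theta divisors}

The bundles $\GG_i^n$ of a solution are unique. Indeed, the polar divisor of the
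identity map between two choices is invariant under the dense group $u(\La_i)$.
A {\it theta divisor} of a solution is a divisor $\Th$ on $A$ such that
$$\operatorname{div}\det m_{ij}(0)=t_{u_i-u_j}^*\Th-\Th\qquad(i\ne j).$$
By density there is at most one.

\begin{cor}\label{classes}
Every solution has a theta divisor, and this divisor is effective. A class in
$\operatorname{NS}(A)$ is the class of the theta divisor of a solution if and only if
it is the pullback of the principal polarization of a product of Jacobians under a
homomorphism from $A$. In particular, an indecomposable principal polarization occurs
in this way, in some rank, if and only if it makes $A$ the Jacobian of a smooth curve.
\end{cor}

\Pf . Let $V$ be the spectral sheaf of the solution. The complex $\Psi(V)$ is
represented by a generically bijective map of vector bundles. Let $\Th_V$ be the
divisor of its determinant. The maps $\ev_i$ and $\ev_j$ on $\Psi(V(H_i))$ have
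homotopy kernels $\Psi(V)$ and $\Psi(V(H_i-H_j))=t_{u_i-u_j}^*\Psi(V)$. So $\Th_V$ is
the theta divisor.

Its class is $-c_1(\Psi(V))$. This expression is additive in $V$ and vanishes on
sheaves of finite length. For the direct image of a line bundle on a smooth curve $C$
it is the pullback of the polarization under $A\ra\Pic^0(C)$. Filtering $V$ and
normalizing the components of its support, we get the stated form.

Conversely, every homomorphism $A\ra\Pic^0(C)$ has the form $a\mapsto f^*\PP_a$ for a
morphism $f:C\ra\hat A$. Choose a line bundle $\mathcal N$ on $C$ of degree greater than
twice the genus, and disjoint divisors $p_i\in|\mathcal N\otimes f^*\PP_{u_i}|$.
As in Section \ref{specsec}, a line bundle without cohomology on $C$ gives a solution
with the required class. For a product of Jacobians take a direct sum.

Finally, if the pullback of a principal polarization is principal, then $A$ is a
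direct factor of the target as a polarized variety. The last assertion follows from
the uniqueness of the decomposition into indecomposable factors.
\ed

In rank one we obtain the converse of Fay's original identity.

\begin{cor}\label{scalar}
Let $N=4$, and let $\tau$ be a nonzero rational section of any line bundle on $A$. Put
$\tau_{ij}=t_{u_i+u_j}^*\tau$, and assume that
$$c_1\tau_{12}\tau_{34}+c_2\tau_{13}\tau_{24}+c_3\tau_{14}\tau_{23}=0$$
with $c_1,c_2,c_3\in k^*$, the three line bundles being identified by the theorem of
the square. Then $\tau$ is regular. Moreover, there are an integral projective curve
$\Gamma$, distinct smooth points $p_1,\ldots,p_4\in\Gamma$, a homomorphism
$\iota:A\ra\Pic^0(\Gamma)$ with $\iota(u_i-u_j)=\OO(p_i-p_j)$, and a torsion-free
sheaf $V$ of rank one with $\chi(V)=0$, such that $\operatorname{div}\tau$ is the
determinantal divisor $\{z:H^0(V\otimes\iota(z))\ne0\}$.
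\end{cor}

\Pf . Write $\Th=\operatorname{div}\tau$, $\Th_a=t_a^*\Th$ and
$\EE_i=\OO(-\Th_{-u_i})$. There are rational maps
$\omega_{ij}=-\omega_{ji}:\EE_i\otimes\EE_j\dashrightarrow\OO(-\Th)$ with divisors
$\Th_{-u_i-u_j}$. Translating the hypothesis by $-\sum u_i$, we see that they can be
scaled so that the Pfaffian of $(\omega_{ij})$ vanishes. Let $X$ be the quotient of the
generic fiber of $\bigoplus\EE_i$ by the radical of this form. It is a plane in which
the $\EE_i$ give four distinct lines. The quotient by the $i$-th line is the generic
fiber of $Q_i=\EE_i^{-1}(-\Th)\in\Pic^0(A)$.

Put $M_w=t_{u(w)}^*X$, and let $M_b$ be the generic fiber of $\OO(-\Th_{u(b)})$. Then
$M_{w-e_i}\subset M_w$, and the quotient is the generic fiber of $t_{u(w)}^*Q_i$. For
$j\ne i$ the resulting map
$\OO(-\Th_{u(b)})\dashrightarrow t_{u(b+e_j)}^*Q_i$ has divisor $\Th_{u(b-e_i)}$, which
does not depend on $j$. So we get isomorphisms
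$t_{u(b+e_j)}^*Q_i\simeq t_{u(b+e_l)}^*Q_i$. They are translates of fixed isomorphisms
$\gamma_{jl}:t_{u_j}^*Q_i\ra t_{u_l}^*Q_i$, and $\gamma_{ls}\gamma_{jl}=\gamma_{js}$.
The theta group of a bundle in $\Pic^0(A)$ is commutative (\cite{Mu}, \S23). Hence the
$\gamma_{jl}$ define a $\La_i$-linearization of $Q_i$, which identifies all
$t_{u(w)}^*Q_i$ with $w_i=n$ with a single bundle $\GG_i^n$.

The first paragraph of the proof of Proposition \ref{filt} uses only the spaces $M_b$
and $M_w$. It now gives a solution of rank one with theta divisor $\Th$. Let $V$ be its
spectral sheaf, so that $\Th=\Th_V$. Every component of the support $\Gamma$ meets
every $H_i$, and $V|_{H_i}$ has length one. Since $V$ has no subsheaf of finite length,
it follows that $\Gamma$ is integral, $V$ is torsion-free of rank one on it, and
$p_i=\Gamma\cap H_i$ is a smooth point. Take $\iota(z)=\pi^*\PP_z|_\Gamma$.
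\ed

\section{Resonant configurations}

In this section we show that the hypothesis of Theorem \ref{main} cannot be weakened.

\setcounter{subsection}{1}\setcounter{equation}{0}
\begin{thm}\label{sharp}
If the points $u_i$ are resonant, then there is a solution on $A$ that is not
isomorphic to the Massey solution of any spectral sheaf.
\end{thm}

\Pf . {\it Case 1: $u(\La)$ is not dense.} Choose a nonconstant $\La$-invariant
function $h\in K$. Take linear forms $x_1,\ldots,x_N$ on $\Proj^2$ in general position.
Take a form $P$ of degree $N$ defining a smooth curve that meets the union of the lines
$x_i=0$ in $N^2$ distinct points. Then $P=hx_1\cdots x_N$ defines a smooth curve $C$
over $k(h)$. Its divisors $p_i=(x_i=0)$ are disjoint and consist of points defined over
$k$. Let $V$ be a nonzero bundle on $C$ without cohomology, for example the direct
image of such a line bundle defined over a finite extension of $k(h)$. Put
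$$M_D=K\otimes_{k(h)}H^0\big(C,V(\textstyle\sum D_ip_i)\big),\qquad
T_v=t_{u(v)}^*\otimes x^{-v}.$$
This is a filtered space with an action of $\La$. Fix $j\ne i$, and use $(x_j/x_i)^n$
to identify $G_i^n$ with $K\otimes\bigoplus_{q\in p_i}V|_q$. On the summand of $q$ the
multiplier of $T_v$ is $\prod_{l\ne i}(x_l/x_j)(q)^{-v_l}\in k^*$. So we have a solution.

Suppose that it is a Massey solution, with sheaves $\MM_D$. Let $\LL$ be the
intersection, over all poles $Z$ of $h$, of the modules $\bigcup_D\MM_{D,Z}$. It is
stable under all $T_v$. On the elements $1\otimes\xi$, multiplication by
$h=P/(x_1\cdots x_N)$ is a $k$-linear combination of the $T_v$. Choose a nonzero such
element $m\in M_D$. After dividing by a power of $h$ we may assume that $m\in\LL$. Then
$h^nm\in\LL\cap M_D$ for all $n\ge0$. By (\ref{sat}) all these elements lie in the
finitely generated module $\MM_{D,Z}$, which is absurd.

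{\it Case 2: $u(\La)$ is dense.} Then in (\ref{res}) the point $U$ generates a dense
subgroup of $A'$. Replacing $U$ by $-U$ and renumbering if necessary, we may assume
that $\alpha\ge\beta$ and $\alpha\ge1$. Let $\sigma=t_U^*$, acting on
$K'=k(A')\subset K$. Choose a very ample prime divisor $Z'\subset A'$ and a function
$h\in K'$ whose only pole is $Z'$.

Choose monic polynomials $q_2,\ldots,q_{N-1}\in k[y]$ of degree $\alpha$ and
$q_N\in k[y]$ of degree $\alpha-\beta$, so that their product has simple roots
different from $0$ and $1$. With $c$ running over these roots, put
$$p(\rho)=\prod_c(c-1-c\rho),\qquad f=p(\sigma^{-1})h,\qquad
B=\begin{pmatrix}y&f\\0&y-1\end{pmatrix}.$$
On $K'(y)^2$ consider $S=B\sigma^{-1}$ and the commuting operators
$$X_1=S^\alpha,\qquad X_i=q_i\ \ (1<i<N),\qquad X_N=q_N\big(y(y-1)S^{-1}\big)^\beta.$$
Extend $X_i$ to $K(y)^2$ so that it is $t_{u_2-u_i}^*$-semilinear and fixes the variable
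$y$. Its matrix $C_i$ is an upper triangular monic polynomial of degree $\alpha$, with
diagonal entries in $k[y]$. Define
$$M_D=X^{-D}\{\xi\in K[y]^2:\deg\xi<\alpha\deg D\},\qquad T_v=X^{-v}.$$
In each diagonal position the entries of $C_1,\ldots,C_N$ are pairwise coprime. So
$M=\bigcup M_D$ is an extension of two filtered spaces coming from $\OO_{\Proj^1}(-1)$,
the extension being exact on each $M_D$. A dimension count then gives the intersection
property, so $M$ is a filtered space of rank $2\alpha$.

Let us check that the multipliers are constant. The operator $X_i^n$ identifies $G_i^n$
with $K[y]^2/C_iK[y]^2$. It suffices to find a basis of the latter in which all $X_j$,
$j\ne i$, have entries in $k$. Decompose this space according to the eigenvalues of $y$.
At the eigenvalues $0$ and $1$ only one diagonal entry of $C_i$ vanishes. The summand
then comes from one of the two constant pieces of $M$, and has such a basis. At a root
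$c$ of $q_i$ the summand is $K^2$, and on ${K'}^2$ each $X_j$ is a constant times a power
of $S|_{y=c}$. We can write $f=(c-1-c\sigma^{-1})f_c$ with $f_c\in K'$. The vectors
$(1,0)$ and $(f_c,1)$ are eigenvectors of $S|_{y=c}$ with eigenvalues $c$ and $c-1$, so
they form the required basis. Thus we have a solution.

Let $Z$ be a component of the preimage of $Z'$ in $A$. Let $\widetilde R\subset K(y)$ be
the localization of $\OO_{A,Z}[y]$ at the ideal generated by the maximal ideal of
$\OO_{A,Z}$. The function $\sigma^mh$ has a pole along $Z$ only for $m=0$. Write
$S^{-n}=P_n\sigma^n$, so that $P_{n+1}=P_n\,\sigma^{n+1}(B)^{-1}$. For large $|m|$ we
have $\sigma^m(B)\in GL_2(\widetilde R)$. Hence the lattices $P_n\widetilde R^2$
stabilize to lattices $\LL_\pm$ as $n\ra\pm\infty$. For large $n$ the upper right entry
of $P_n^{-1}P_{-n}=\sigma^n(B)\cdots\sigma^{1-n}(B)$ is
$$y^n(y-1)^{n-1}\sum_{m=1-n}^n\rho^m\sigma^mf\ \equiv\ y^n(y-1)^{n-1}p(\rho)\,h
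\pmod{\widetilde R},$$
where $\rho=(y-1)/y$. Since $p(\rho)$ is a nonzero element of $k(y)$, this entry is not
in $\widetilde R$. Therefore $\LL_-\not\subset\LL_+$.

Suppose now that our solution is a Massey solution, with sheaves $\MM_D$. Fix a large
degree $d$, and put $\phi(D)=\alpha D_1-\beta D_N$. For one $D$ of degree $d$, the images
under $X^{-D}$ of the monomial vectors form a basis of $\MM_D$ away from finitely many
prime divisors. The divisor $Z+u(v)$ lies over $Z'+\phi(v)U$. So by equivariance they
form a basis of $\MM_{D,Z}$ whenever $\deg D=d$ and $|\phi(D)|\gg0$. The matrix of
$X^{-D}$ is $P_{\phi(D)}$ times an element of $k(y)^*$. Hence
$\widetilde R\,\MM_{D,Z}=\LL_\pm$ for $\pm\phi(D)\gg0$. On the other hand,
Lemma \ref{ample}(b) gives
$$\MM_D\subset\MM_{D+e_1-e_2}+\MM_{D+e_1-e_3},$$
and both steps raise $\phi$ by $\alpha$. Iterating, we get $\MM_{D,Z}\subset\LL_+$ for
all $D$ of degree $d$. Thus $\LL_-\subset\LL_+$, a contradiction.
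\ed

\begin{thebibliography}{99}
\bibitem{BV} J.~A.~Ball, V.~Vinnikov, {\it Zero-pole interpolation for matrix
meromorphic functions on a compact Riemann surface and a matrix Fay trisecant
identity}, Amer. J. Math. 121 (1999), 841--888.
\bibitem{BN} D.~Ben-Zvi, T.~Nevins, {\it $\mathcal D$-bundles and integrable
hierarchies}, arXiv:math/0603720.
\bibitem{De} O.~Debarre, {\it Trisecant lines and Jacobians, II}, Compositio Math. 107
(1997), 177--186.
\bibitem{Do} A.~Doliwa, {\it Desargues maps and the Hirota-Miwa equation},
arXiv:0906.1000.
\bibitem{F} J.~Fay, {\it Theta functions on Riemann surfaces}, Lecture Notes in Math.
352, Springer, 1973.
\bibitem{F2} J.~Fay, {\it The non-abelian Szeg\"o kernel and theta-divisor}, Contemp.
Math. 136 (1992), 171--183.
\bibitem{G} R.~C.~Gunning, {\it Some curves in abelian varieties}, Invent. Math. 66
(1982), 377--389.
\bibitem{K} I.~Krichever, {\it Characterizing Jacobians via trisecants of the Kummer
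variety}, Ann. of Math. 172 (2010), 485--516.
\bibitem{KS} I.~Krichever, T.~Shiota, {\it Abelian solutions of the soliton equations
and geometry of abelian varieties}, arXiv:0804.0794.
\bibitem{KZ} I.~Krichever, A.~Zabrodin, {\it Spin generalization of the
Ruijsenaars-Schneider model, non-abelian 2D Toda chain and representations of Sklyanin
algebra}, Russian Math. Surveys 50 (1995), 1101--1150.
\bibitem{M} S.~Mukai, {\it Duality between $D(X)$ and $D(\hat X)$ with its application
to Picard sheaves}, Nagoya Math. J. 81 (1981), 153--175.
\bibitem{Mu} D.~Mumford, {\it Abelian varieties}, Oxford University Press, 1970.
\bibitem{Na} A.~Nakayashiki, {\it Structure of Baker-Akhiezer modules of principally
polarized abelian varieties, commuting partial differential operators and associated
integrable systems}, Duke Math. J. 62 (1991), 315--358.
\bibitem{Ni} J.~J.~C.~Nimmo, {\it On a non-Abelian Hirota-Miwa equation}, J. Phys. A 39
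(2006), 5053--5065.
\bibitem{Pe} M.~Penciak, {\it Spectral description of the spin Ruijsenaars-Schneider
system}, arXiv:1909.08107.
\bibitem{P} A.~Polishchuk, {\it Triple Massey products on curves, Fay's trisecant
identity and tangents to the canonical embedding}, Moscow Math. J. 3 (2003), 105--121.
Statement numbers refer to the arXiv version.
\bibitem{R} M.~Rothstein, {\it Sheaves with connection on abelian varieties}, Duke
Math. J. 84 (1996), 565--598.
\bibitem{W} G.~E.~Welters, {\it A criterion for Jacobi varieties}, Ann. of Math. 120
(1984), 497--504.
\end{thebibliography}

\end{document}
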